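\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HF}{\mathrm{HF}_*}
\newcommand{\CF}{\mathrm{CF}_*}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Wh}{\widehat{W}}
\newcommand{\Wb}{\overline{W}}

\title[Invariance of contact Floer homology]{A short proof of the invariance of contact Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Uljarevi\'c and Zhang proved that the contact Floer homology $\HF(W,h)$ of a
Liouville domain $W$ does not change when $h$ moves through admissible contact
Hamiltonians. We give a short proof that needs neither estimates on flows nor a
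confinement of Floer cylinders to the region where two Hamiltonians agree. A
small change of slope creates no $1$-periodic orbits, because the flow extends
to a compactification of the completion of $W$. The resulting continuation map
is invertible, because it is triangular with respect to the action.
\end{abstract}

\maketitle

\section{Introduction}

Let $(W,\lambda)$ be a Liouville domain, and equip $M=\partial W$ with the
contact form $\alpha=\lambda|_M$ and its Reeb vector field $R$. On the
completion $\Wh=W\cup(M\times[1,\infty))$ we put $\omega=d\lambda$, where
$\lambda=r\alpha$ on the end. A contact Hamiltonian $h:S^1\times M\to\R$
determines a contact vector field $Y^h_t$ by
\[
\alpha(Y^h_t)=-h_t,\qquad d\alpha(Y^h_t,\cdot)=dh_t-dh_t(R)\,\alpha,
\]
and $h$ is \emph{admissible} if the time-one map of $Y^h_t$ has no fixed point.
(Functions on $[0,1]\times M$ are made periodic, as usual, by one
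reparametrization of time. This changes no time-one map.) A Hamiltonian
$H:S^1\times\Wh\to\R$ has \emph{slope} $h$ if $H_t(x,r)=r\,h_t(x)$ for large
$r$. With the convention $\omega(X_{H_t},\cdot)=dH_t$, its vector field for
large $r$ is
\begin{equation}\label{eq:field}
X_{H_t}=Y^h_t+dh_t(R)\,r\partial_r .
\end{equation}

\medskip

Merry and Uljarevi\'c \cite{MU} defined the contact Floer homology
$\HF(h)=\HF(W,h)$ and its continuation maps as follows. We take coefficients in
$\Z_2$; coherent orientations would only add signs below. Almost complex
structures are $\omega$-compatible and of SFT type at infinity.

\begin{itemize}
\item[(F1)] Each admissible $h$ is the slope of a non-degenerate Hamiltonian
$H$. Any such $H$ has finitely many $1$-periodic orbits. For generic $J$ they
generate a Floer complex $\CF(H,J)$, whose homology is $\HF(h)$.

\item[(F2)] Let $H\le K$ be non-degenerate, with admissible slopes $h$ and $k$.
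Let $(H^\tau,J^\tau)$ be a regular homotopy from Floer data $(H,J)$ to Floer
data $(K,J')$ that is constant in $\tau$ outside $[0,1]$, linear in $r$ on a
fixed end, and \emph{monotone}, meaning $\partial_\tau H^\tau\ge0$. Counting
the finite energy solutions $u:\R\times S^1\to\Wh$ of index zero of
\begin{equation}\label{eq:floer}
\partial_\tau u+J^\tau_t(u)\bigl(\partial_tu-X_{H^\tau_t}(u)\bigr)=0
\end{equation}
gives a chain map $\CF(H,J)\to\CF(K,J')$. The induced map
$c(h,k):\HF(h)\to\HF(k)$ depends only on the slopes. It satisfies
$c(h,h)=\mathrm{id}$ and $c(k,l)\circ c(h,k)=c(h,l)$ for $h\le k\le l$.
\end{itemize}
The maximum principle of \cite{MU} enters this paper only through these
definitions.

\subsection{Invariance along admissible paths}

Our aim is a short proof of the main theorem of \cite{UZ}.

\begin{Th}[Uljarevi\'c--Zhang {\cite[Theorem 1.1]{UZ}}]\label{thm:main}
Let $W$ be a Liouville domain, and let $h^s$, $s\in[0,1]$, be a smooth family
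of admissible contact Hamiltonians on $\partial W$. Then
$\HF(h^0)\cong\HF(h^1)$.
\end{Th}

The case of strict contact Hamiltonians is due to Drobnjak and Uljarevi\'c
\cite{DU}. The general argument in \cite{UZ} has two parts. First, $rh^0$ is
joined to $rh^1$ so slowly in $r$ that no $1$-periodic orbit appears. This takes
four lemmas, including a Gr\"onwall inequality and bounds on covariant
derivatives of Hamiltonian vector fields. Second, the two Floer complexes are
identified, which requires their Floer cylinders to stay in the region where
the Hamiltonians agree.

Later, Uljarevi\'c \cite[Section 9]{U} built an isomorphism as a zig-zag of
continuation maps between nearby slopes; see also \cite[Section 2.1.3]{DUZ}.
The substance of the theorem then lies in the invertibility of those maps. Cant
\cite[Lemma 1.2]{C} derives an invertibility statement of this kind from
\cite{UZ}. Cant, Kilgore and Zhang \cite[Section 1.3 and Theorem 4.1]{CKZ}
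obtain an equivariant chain-level version within a theory that describes cones
of continuation maps by local Floer cohomology. Stationary cylinders supply an
identity block of the continuation map there, as they do here.

We keep from \cite{UZ} the idea of changing the slope without changing the
orbits, and from \cite{U} the zig-zag. Each of the two parts above is replaced
by a few lines.
\begin{itemize}
\item We change the slope only a little, with a fixed cut-off. That no orbit
appears then follows from the fact that having no fixed point on a compact set
is an open condition (Lemma~\ref{lem:orbits}).
\item We do not compare the differentials. A monotone continuation map between
Hamiltonians with the same orbits and actions is triangular, wherever its
cylinders go (Lemma~\ref{lem:triangular}).
\end{itemize}
Neither device is new in itself. The compact space is the ideal Liouville
domain of Giroux \cite{G}. Inverting a chain map by triangularity is classical
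in Floer theory; see for instance Abbondandolo and Schwarz \cite{AS}. Our
contribution is the observation that the two together prove the theorem.

\subsection{Invertibility of continuation maps}

For a family as in Theorem~\ref{thm:main} with $h^0\le h^1$, the map
$c(h^0,h^1)$ can fail to be invertible \cite[Theorem 1.2]{UZ}. Our argument also
gives the following criterion. It is \cite[Theorem 1.3]{UZ} without the
assumption made there that $h^0$ is positive and time-independent.

\begin{Th}\label{thm:cont}
In the setting of Theorem~\ref{thm:main}, suppose that $h^0\le h^s$ for all
$s\in[0,1]$. Then $c(h^0,h^1)$ is an isomorphism.
\end{Th}

Both theorems are proved in Section~\ref{sec:proofs}, from two lemmas that are
proved in Section~\ref{sec:lemmas}.

\begin{Rem}\label{rem:general}
The proof also covers two more general settings, both used in \cite{DUZ}.
(i) One may call $h$ admissible as soon as $rh$ has no $1$-periodic orbit in
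the symplectization of $M$. (ii) One may let $W$ be a weakly$^+$ monotone strong
filling, as in \cite[Remark 1.6]{UZ}. The changes are given in
Remark~\ref{rem:changes}.
\end{Rem}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:cont}}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}

Fix $s_0\in[0,1]$ and a non-degenerate Hamiltonian $H$ of slope $h^{s_0}$.
Choose $r_1>1$ so that the open set $N=\Wh\setminus(M\times[r_1,\infty))$
contains all $1$-periodic orbits of $H$. Choose a smooth function
$\rho:\Wh\to[0,\infty)$ that vanishes on $N$ and equals $r$ for large $r$. For
$s\in[0,1]$ and $a\in\R$, set
\[
H^{s,a}:=H+\rho\cdot(h^s-h^{s_0}+a).
\]
This Hamiltonian has slope $h^s+a$ and equals $H=H^{s_0,0}$ on $N$. By
Lemma~\ref{lem:orbits}, there is $\delta>0$ such that, for $|s-s_0|\le\delta$
and $|a|\le\delta$, the slope $h^s+a$ is admissible and $H^{s,a}$ has the same
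$1$-periodic orbits as $H$. These orbits lie in $N$, so they are non-degenerate
for $H^{s,a}$ as well.

Put $g:=h^{s_0}+\delta$. Let $I$ be a neighbourhood of $s_0$ in $[0,1]$ on
which $|s-s_0|\le\delta$ and $h^s<g$. For $s\in I$ we have
\[
H^{s_0,\delta}-H^{s,0}=\rho\cdot(g-h^s)\ge0,
\]
so Lemma~\ref{lem:triangular} applies to the pair $H^{s,0}\le H^{s_0,\delta}$.
It shows that
\begin{equation}\label{eq:local}
c(h^s,g):\HF(h^s)\to\HF(g)\quad\text{is an isomorphism for all }s\in I.
\end{equation}
Thus the isomorphism class of $\HF(h^s)$ is locally constant in $s$, and hence
constant on $[0,1]$. \qed

\subsection{Proof of Theorem \ref{thm:cont}}

Let $s_0$, $I$ and $g$ be as above. For $s\in I$ we have
$c(h^s,g)\circ c(h^0,h^s)=c(h^0,g)$. By \eqref{eq:local}, $c(h^0,h^s)$ is
invertible exactly when $c(h^0,g)$ is, and the latter map does not involve $s$.
So the set of $s$ for which $c(h^0,h^s)$ is invertible is open and closed. It
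contains $0$, hence also $1$. \qed

\section{Technical lemmas}\label{sec:lemmas}

The first lemma says that a small change made away from the $1$-periodic orbits
creates no new ones, even when it alters the slope.

\begin{Lemma}\label{lem:orbits}
Let $H^\sigma$ be a family of Hamiltonians on $\Wh$ that depends smoothly on a
finite-dimensional parameter $\sigma$, with $H^\sigma=rh^\sigma$ on an end that
does not depend on $\sigma$. Suppose that $h^{\sigma_0}$ is admissible, and that
all the $H^\sigma$ agree on an open set $N\subset\Wh$ containing the
$1$-periodic orbits of $H^{\sigma_0}$. Then, for $\sigma$ near $\sigma_0$, the
slope $h^\sigma$ is admissible and $H^\sigma$ has the same $1$-periodic orbits
as $H^{\sigma_0}$.
\end{Lemma}

\begin{proof}
Use the coordinate $w=1/r$ on the end and add the boundary $M\times\{w=0\}$ to
$\Wh$. This gives a compact manifold $\Wb$. Since $r\partial_r=-w\partial_w$,
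formula \eqref{eq:field} shows that $X_{H^\sigma_t}$ extends smoothly to $\Wb$,
and that along the boundary it is the tangent vector field $Y^{h^\sigma}_t$.
Its flow $\phi^\sigma_t$ on $\Wb$ therefore exists for all time and is smooth in
$(\sigma,t,p)$. The fixed points of $\phi^\sigma_1$ in the interior are the
initial points of the $1$-periodic orbits of $H^\sigma$. There are none on the
boundary exactly when $h^\sigma$ is admissible.

The set
\[
U:=\{p\in\Wb:\ \phi^{\sigma_0}_t(p)\in N\text{ for all }t\in[0,1]\}
\]
is open, misses the boundary, and contains every fixed point of
$\phi^{\sigma_0}_1$. On $U$ we have $\phi^\sigma_t=\phi^{\sigma_0}_t$ for all
$\sigma$ and all $t\in[0,1]$, by uniqueness of integral curves. On the compact
set $\Wb\setminus U$ the map $\phi^{\sigma_0}_1$ has no fixed point, so neither
does $\phi^\sigma_1$ for $\sigma$ near $\sigma_0$. Both claims follow.
\end{proof}

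The second lemma turns an equality of orbits into an isomorphism.

\begin{Lemma}\label{lem:triangular}
Let $H\le K$ be non-degenerate Hamiltonians with admissible slopes $h<k$.
Suppose that they have the same $1$-periodic orbits and agree near these
orbits. Then $c(h,k)$ is an isomorphism.
\end{Lemma}

\begin{proof}
The two Floer complexes have the same finite basis, and the action
\[
\A(x):=-\int_{S^1}x^*\lambda-\int_{S^1}H_t(x(t))\,dt
\]
of a basis element is unchanged if $H$ is replaced by $K$. Take a regular
monotone homotopy as in (F2). Since $H\le H^\tau\le K$, we have $H^\tau=H$ near
each orbit $x$. So the stationary cylinder $u_x(\tau,t):=x(t)$ solves
\eqref{eq:floer}, and it has index zero.

Let $u$ be any solution of \eqref{eq:floer} that tends to $x$ as
$\tau\to-\infty$ and to $y$ as $\tau\to+\infty$. In the metric
$\omega(\cdot,J^\tau_t\cdot)$ we have
$|\partial_\tau u|^2=\omega(\partial_\tau u,\partial_tu)
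+dH^\tau_t(\partial_\tau u)$. Integrating gives the energy identity
\begin{equation}\label{eq:energy}
\int_{\R\times S^1}\Bigl(|\partial_\tau u|^2
+(\partial_\tau H^\tau_t)(u)\Bigr)\,d\tau\,dt=\A(x)-\A(y).
\end{equation}
Both terms of the integrand are non-negative. Hence $\A(y)\le\A(x)$, and
equality forces $\partial_\tau u=0$, that is, $u=u_x$. The continuation chain
map thus has the form
\[
x\longmapsto x+\sum_{\A(y)<\A(x)}n(x,y)\,y .
\]
In a basis ordered by action, its matrix is triangular with ones on the
diagonal. It is therefore a bijective chain map, and it induces an isomorphism
on homology.
\end{proof}

The proofs of the theorems are now complete. The next remark recalls a standard
point in the construction of continuation maps, and the last one justifies
Remark~\ref{rem:general}.

\begin{Rem}\label{rem:regular}
The cylinders $u_x$ persist under all monotone perturbations, but they do not
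obstruct the choice of a regular homotopy in (F2). Start from
$H^\tau=H+\beta(\tau)(K-H)$, where $\beta$ rises from $0$ to $1$ and $\beta'>0$
on $(0,1)$. For $0<\tau<1$ we may perturb $H^\tau$ where $H<K$, keeping it
monotone and linear at infinity. We may also perturb $J^\tau$ near the set where
$H=K$, which is compact because $h<k$. By the usual Sard--Smale argument
\cite{FHS}, a generic such perturbation makes all solutions regular, except
possibly those with $\partial_\tau u=0$ for $0<\tau<1$. For such a solution,
$x=u(0,\cdot)$ is an orbit of $H$, and $u=u_x$ by unique continuation.

The cylinder $u_x$ is always regular. Its linearized operator is
$\partial_\tau+J^\tau_tL$, where $L$ is the linearization of
$\dot x-X_{H_t}(x)$ and does not depend on $\tau$. The form
$Q(\xi,\eta)=\int_{S^1}\omega(\xi,L\eta)\,dt$ is the Hessian of $-\A$, so it is
symmetric. An element $\xi$ of the kernel decays at both ends and satisfies
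\[
\int_{\R\times S^1}|\partial_\tau\xi|^2\,d\tau\,dt
=\frac12\int_\R\frac{d}{d\tau}Q(\xi,\xi)\,d\tau=0 .
\]
Hence $\xi=0$. As the index is zero, the operator is onto.
\end{Rem}

\begin{Rem}\label{rem:changes}
(i) The weaker notion of admissibility affects only Lemma~\ref{lem:orbits}.
Extend $w$ to a smooth function on $\Wb$ that is positive in the interior. Then
$\kappa^\sigma:=(w\circ\phi^\sigma_1)/w$ extends to $\Wb$, smoothly in
$(\sigma,p)$. It equals $1$ at every interior fixed point. The boundary fixed
points with $\kappa^\sigma=1$ correspond exactly to the rays of fixed points of
the time-one map of $rh^\sigma$ in the symplectization. So it suffices to read
``fixed point at which $\kappa^\sigma=1$'' for ``fixed point'' in the proof.
This is still a closed condition on $(\sigma,p)$.

(ii) Exactness is used only in Lemma~\ref{lem:triangular}. Without it, work
over the Novikov field and give $u$ the weight $T^{e(u)}$, where $e(u)$ is the
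left side of \eqref{eq:energy}. This differs from the weight
$T^{\int u^*\omega}$ by a rescaling of the generators. We have $e(u)>0$ unless
$u$ is stationary. So the finite matrix of the continuation chain map is the
identity modulo positive powers of $T$, and its determinant is non-zero.
\end{Rem}

\end{document}
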